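\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\covol}{\mathrm{covol}}

\begin{document}

\title{Integer polynomials with small discriminants and lattices in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beresnevich, Bernik and G\"otze showed that there are $\gg Q^{n+1-(n+2)v/n}$ integer polynomials of degree $n$ and height at most $Q$ whose discriminant is nonzero and $\ll Q^{2n-2-2v}$, for $0\le v\le n-1$. They raised the problem of finding the matching upper bound. We prove this upper bound in every degree for $v\le\lfloor n/2\rfloor-1$, and for irreducible polynomials we prove it for all $v<n/2$. The polynomials whose roots are close to those of a given one are treated as lattice points in a number field, and they are counted by an arithmetic form of Clifford's inequality.
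\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Polynomials with small discriminants}
Let $P=a_nx^n+\cdots+a_0$ be an integer polynomial of degree $n$ with roots $\alpha_1,\dots,\alpha_n$. Its height and its discriminant are
\[
H(P):=\max_i|a_i|,\qquad D(P):=a_n^{2n-2}\prod_{i<j}(\alpha_i-\alpha_j)^2 .
\]
The discriminant is an integer, and for most polynomials of height $Q$ it has order $Q^{2n-2}$. We are interested in how often it is smaller than this by a power of $Q$.

\begin{definition}
For $Q\ge2$ and $0\le v\le n-1$, let $\cD_n(Q,v)$ denote the set of $P\in\Z[x]$ of degree $n$ such that
\[
H(P)\le Q\quad\text{and}\quad 1\le|D(P)|\le Q^{2n-2-2v}.
\]
Let $\cD_n^{\mathrm{irr}}(Q,v)$ denote the subset of polynomials which are irreducible over $\Q$.
\end{definition}

Questions of this kind first arose in connection with Mahler's conjecture in metric Diophantine approximation, see \cite{Dav61} and \cite{Spr69}. Bernik, G\"otze and Kukso \cite{BGK08} obtained a lower bound of order $Q^{n+1-2v}$ for $v<1/2$. A larger lower bound, valid for all $v$, was found later.

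\begin{theorem}[Beresnevich, Bernik and G\"otze \cite{BBG16}]\label{thm:bbg}
For every $n\ge2$ there is $\gamma>0$ with the following property. If $0\le v\le n-1$ and $Q$ is large, then there are $\gg Q^{n+1-\frac{n+2}{n}v}$ integer polynomials $P$ of degree $n$ with $H(P)\le Q$ and $1\le|D(P)|\le\gamma Q^{2n-2-2v}$.
\end{theorem}

\begin{problem}[see \cite{BBG16}]\label{prob:bbg}
Is this bound sharp? That is, do we have $\sharp\cD_n(Q,v)\ll Q^{n+1-\frac{n+2}{n}v}$?
\end{problem}

Quadratic polynomials were studied by G\"otze, Kaliada and Korolev \cite{GKK13}. For cubic polynomials, Kaliada, G\"otze and Kukso \cite{KGK14} proved an asymptotic formula when $v<3/5$, and Badziahin \cite{Bad24} proved the upper bound for all $v$ up to a factor $Q^{\epsilon}$. In higher degree there are upper bounds under additional conditions on the position of the roots, see for example \cite{BBuG17}. We do not know of an earlier answer to Problem \ref{prob:bbg} on a range of $v$ which grows with $n$.

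\subsection{Notation}
The cardinality of a set $\mathcal S$ is written $\sharp\mathcal S$. All logarithms are to base $2$. Constants, including those implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$, depend on $n$ only. A polynomial in $\Z[x]$ is called primitive if its coefficients are coprime. The word irreducible always refers to $\Q[x]$.

\subsection{Main results}
Our first theorem answers Problem \ref{prob:bbg} in every degree, on about half of the range of $v$.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $0\le v\le\lfloor n/2\rfloor-1$. Then for all sufficiently large $Q$,
\[
\sharp\cD_n(Q,v)\asymp Q^{n+1-\frac{n+2}{n}v}.
\]
\end{theorem}

For irreducible polynomials we obtain a longer range, together with an estimate which is uniform in $v$.

\begin{theorem}\label{thm:irr}
Let $n\ge3$. For all $Q\ge2$ and $0\le v\le n-1$,
\begin{equation}\label{equ:irr}
\sharp\cD^{\mathrm{irr}}_n(Q,v)\ll Q^{n+1-\frac{n+2}{n}v}+\big(Q^{n-v}+Q^{n/2}\big)(\log Q)^{n-1}.
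\end{equation}
If $0\le v<n/2$ and $Q$ is sufficiently large in terms of $n$ and $v$, then
\[
\sharp\cD^{\mathrm{irr}}_n(Q,v)\asymp Q^{n+1-\frac{n+2}{n}v}.
\]
\end{theorem}

\begin{remark}
These theorems do not solve Problem \ref{prob:bbg} completely. For $v\ge n/2$ we only get $\sharp\cD^{\mathrm{irr}}_n(Q,v)\ll Q^{n/2}(\log Q)^{n-1}$. We do not treat reducible polynomials when $v>\lfloor n/2\rfloor-1$.
\end{remark}

\subsection{Lattices in number fields}
Let us describe the method. A polynomial has a small discriminant when some of its roots form clusters. If we prescribe the sizes and the approximate positions of the clusters, then the coefficients are confined to a convex body in $\R^{n+1}$. The volumes of these bodies add up to the quantity in Problem \ref{prob:bbg}. The difficulty is that the bodies are very thin, so one of them may contain many more integer points than its volume predicts.

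Suppose that a body contains an irreducible polynomial $P$ with a root $\alpha$. Evaluation at $\alpha$ turns the integer points of the body into the points of a lattice in $\Q(\alpha)$ lying in a box. An excess of such points forces the dual lattice to have nonzero points in the dual box. We can then multiply the points of the two lattices in $\Q(\alpha)$. The products lie in the dual of an order of discriminant $D(P)$, where they are easy to count. This gives a bound for every single body, and we never need to decide which bodies are exceptional.

The multiplication argument is an arithmetic form of Clifford's theorem on special divisors. For Arakelov divisors on a number field, such an inequality is due to Groenewegen \cite{Gro01}, in the framework of van der Geer and Schoof \cite{GS00}. We prove the version that we need in Lemma \ref{lm:product}. Sorting polynomials by the distances between their roots and separating them by resultants are classical devices, see \cite{Spr69}.

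\subsection{The organization of the paper}
\begin{itemize}
\item In \S\ref{sec-prelim}, we collect facts on lattice points and reduce to polynomials with bounded roots.
\item In \S\ref{sec-clusters}, we define the type of a polynomial and count the possible positions of its roots.
\item In \S\ref{sec-count}, we count the polynomials of a given type. Proposition \ref{prop:clifford} is the central estimate.
\item In \S\ref{sec-proof}, we sum over the types, first in {\bf the irreducible case} and then in {\bf the reducible case}. We finish with the lower bound.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Lattice points in boxes}
Let $1\le d\le n$ and let $i\mapsto\bar\imath$ be an involution of $\{1,\dots,d\}$. Let us consider the real vector space
\[
E:=\{x\in\CC^d: x_{\bar\imath}=\overline{x_i}\text{ for all }i\}
\]
of dimension $d$. It carries the coordinatewise product and the pairing $(x,y):=\sum_ix_iy_i$. For a lattice $\Lambda\subset E$, let $\Lambda^*$ denote its dual with respect to this pairing.

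Let $\delta=(\delta_1,\dots,\delta_d)\in E$ have positive coordinates. We put
\[
\|x\|_\delta:=\max_i\frac{|x_i|}{\delta_i},\qquad N(\Lambda,\delta):=\sharp\{x\in\Lambda:\|x\|_\delta\le1\},
\]
and we write $\lambda_1(\Lambda,\delta)\le\dots\le\lambda_d(\Lambda,\delta)$ for the successive minima of $\Lambda$ in this norm. We have
\begin{equation}\label{equ:minima}
N(\Lambda,\delta)\asymp\prod_{i=1}^d\max\{1,\lambda_i(\Lambda,\delta)^{-1}\}.
\end{equation}
For the upper bound see \cite{Hen02}. The lower bound follows by taking integer combinations of independent vectors which realize the minima.

The norm dual to $\|\cdot\|_\delta$ is comparable to $\|\cdot\|_{\delta^{-1}}$. Hence Minkowski's second theorem and Mahler's transference theorem (see \cite[Chapter VIII]{Cas59}) state that
\[
\prod_{i=1}^d\lambda_i(\Lambda,\delta)\asymp\frac{\covol(\Lambda)}{\delta_1\cdots\delta_d},
\qquad
\lambda_i(\Lambda,\delta)\,\lambda_{d+1-i}(\Lambda^*,\delta^{-1})\asymp1 .
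\]
Together with \eqref{equ:minima}, they give
\begin{equation}\label{equ:duality}
\frac{N(\Lambda,\delta)}{N(\Lambda^*,\delta^{-1})}\asymp\frac{\delta_1\cdots\delta_d}{\covol(\Lambda)} .
\end{equation}

\begin{lemma}[cf.\ \cite{Gro01}]\label{lm:product}
Let $\Lambda_1,\Lambda_2,\Lambda_3\subset E$ be lattices such that $xy\in\Lambda_3$ for all $x\in\Lambda_1$ and $y\in\Lambda_2$. Suppose that no nonzero element of $\Lambda_1$ or $\Lambda_2$ has a zero coordinate. If $N(\Lambda_1,\delta)>1$ and $N(\Lambda_2,\delta')>1$, then
\[
N(\Lambda_1,\delta)\,N(\Lambda_2,\delta')\ll N(\Lambda_3,\delta\delta').
\]
\end{lemma}

\begin{proof}
Let us write $\lambda_i=\lambda_i(\Lambda_1,\delta)$ and $\mu_i=\lambda_i(\Lambda_2,\delta')$. Let $r$ be the number of $\lambda_i$ which are at most $1$, and let $s$ be the corresponding number for the $\mu_i$. By symmetry we may assume that $r\ge s\ge1$.

Take $y\in\Lambda_2$ with $\|y\|_{\delta'}=\mu_1$. Multiplication by $y$ is an invertible linear map of $E$. It sends $\Lambda_1$ into $\Lambda_3$, and $\|xy\|_{\delta\delta'}\le\mu_1\|x\|_\delta$. Therefore $\lambda_i(\Lambda_3,\delta\delta')\le\mu_1\lambda_i$ for every $i$. Since $\mu_1\le1$ and $r\ge s$, we get from \eqref{equ:minima} that
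\[
N(\Lambda_3,\delta\delta')\gg\mu_1^{-r}\prod_{i=1}^r\lambda_i^{-1}\ge\prod_{j=1}^s\mu_j^{-1}\prod_{i=1}^r\lambda_i^{-1}\gg N(\Lambda_2,\delta')\,N(\Lambda_1,\delta).\qedhere
\]
\end{proof}

\subsection{Normalized polynomials}\label{subsec-normal}
Let $P\in\Z[x]$ have degree $n$. By Lagrange interpolation, there is $j\in\{0,\dots,n\}$ with $|P(j)|\asymp H(P)$. The polynomial $x^nP(j+1/x)$ has integer coefficients, leading coefficient $P(j)$ and height $\ll H(P)$. So its roots lie in the disc $|z|\le R_0$, where $R_0$ is a constant. It has the same discriminant as $P$, and it is irreducible if and only if $P$ is. Moreover, it determines $P$ once $j$ is known.

\begin{definition}
An integer polynomial is \emph{normalized} if its leading coefficient is positive and its roots are distinct and lie in the disc $|z|\le R_0$.
\end{definition}

Thus, in proving upper bounds, it is enough to count normalized polynomials of degree $n$ with leading coefficient $\ll Q$ and $|D|\le Q^{2n-2-2v}$.

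The height of a normalized polynomial is comparable to its leading coefficient. In particular, for $1\le k\le n$ and $A\ge1$,
\begin{equation}\label{equ:trivial}
\sharp\{\text{normalized polynomials of degree $k$ with leading coefficient}\le A\}\ll A^{k+1}.
\end{equation}

\section{Clusters of roots}\label{sec-clusters}

In this section $\alpha=(\alpha_1,\dots,\alpha_n)$ denotes the tuple of roots of a normalized polynomial of degree $n$, listed in some order.

\begin{definition}
For an integer $t\ge1$, let us join $i$ and $j$ by an edge if $|\alpha_i-\alpha_j|\le2^{-t}$. A \emph{cluster} of level $t$ is a pair $e=(t,S)$, where $S\subset\{1,\dots,n\}$ is a connected component of this graph with at least two elements. We write $m_e:=\sharp S$. The \emph{type} $\cT$ of $\alpha$ is the set of its clusters of all levels, together with the involution defined by $\alpha_{\bar\imath}=\overline{\alpha_i}$.
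\end{definition}

Let $\tau_{ij}$ denote the number of clusters $(t,S)$ with $i,j\in S$, where $i=j$ is allowed. A cluster of level $t$ has diameter at most $n2^{-t}$. Hence
\begin{equation}\label{equ:distance}
|\alpha_i-\alpha_j|\asymp2^{-\tau_{ij}}\quad(i\ne j),\qquad \tau_{ii}=\max_{j\ne i}\tau_{ij}.
\end{equation}
If the polynomial is $F$ and its leading coefficient is $a$, it follows that
\begin{equation}\label{equ:disc}
|D(F)|^{1/2}\asymp a^{n-1}2^{-V(\cT)},\qquad\text{where } V(\cT):=\sum_{e\in\cT}\frac{m_e(m_e-1)}2 .
\end{equation}

Any two of the sets $S$ which occur in $\cT$ are nested or disjoint, so there are at most $n-1$ of them. The levels at which $S$ occurs form an interval $t_0(S)<t\le t_1(S)$. Here $t_0(S)=t_1(S')$ if $S'$ is the smallest of these sets strictly containing $S$, and $t_0(S)=0$ if there is no such set. Thus $\cT$ is determined by the involution, the family of sets $S$, and the lengths
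\[
\ell(S):=t_1(S)-t_0(S).
\]
Since $|D(F)|\ge1$, formula \eqref{equ:disc} shows that each length is $\ll\log(2a)$. We obtain the following:

\begin{lemma}\label{lm:types}
The normalized polynomials of degree $n$ with leading coefficient $\ll Q$ have $\ll(\log Q)^{n-1}$ different types.
\end{lemma}

Next we count the positions that the clusters can take when some of the roots are known.

\begin{lemma}\label{lm:cells}
Let us fix a type $\cT$, a set $I\subset\{1,\dots,n\}$ stable under its involution, and the values $\alpha_i$ for $i\in I$. Let $u$ be a positive integer or $\infty$, and let $f(u)$ be the number of clusters $(t,S)\in\cT$ with $t\le u$ and $S\cap I=\emptyset$. Then the tuples of type $\cT$ with the given values can be divided into $\ll2^{f(u)}$ classes, so that any two tuples $\alpha,\beta$ in one class satisfy
\begin{equation}\label{equ:cell}
|\alpha_i-\beta_i|\ll2^{-\min\{\tau_{ii},u\}}\qquad(1\le i\le n).
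\end{equation}
\end{lemma}

\begin{proof}
We start with a single class and refine it. Let us go through the sets $S$ with $t_0(S)<u$ in order of decreasing size, and write $t_0=t_0(S)$ and $t'=\min\{t_1(S),u\}$. When we reach $S$, the roots indexed by $S$ are confined to a disc of radius $\ll2^{-t_0}$ which depends only on the class. We want to confine them to a disc of radius $\ll2^{-t'}$. For each tuple these roots form a set of diameter $\ll2^{-t'}$. There are three cases.

If $S$ meets $I$, then one of these roots is known, and no refinement is needed.

If $S\cap I=\emptyset$ and $\bar S=S$, then these roots lie within $O(2^{-t'})$ of the real axis. So it suffices to divide each class into $\ll2^{t'-t_0}$ parts.

If $S\cap I=\emptyset$ and $\bar S\ne S$, then we divide each class into $\ll4^{t'-t_0}$ parts. This locates the roots indexed by $\bar S$ as well, and $\bar S$ occurs at the same levels as $S$.

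There are at most $n-1$ steps, so we end with $\ll2^{f(u)}$ classes. If $\tau_{ii}>0$, the last set which contains $i$ gives \eqref{equ:cell}. If $\tau_{ii}=0$, then \eqref{equ:cell} holds because the roots are bounded.
\end{proof}

\section{Counting polynomials of a given type}\label{sec-count}

We first count the polynomials which are small at the roots of a fixed irreducible polynomial.

\begin{proposition}\label{prop:clifford}
Let $P\in\Z[x]$ be primitive and irreducible of degree $d$, where $2\le d\le n$. Let $a>0$ be its leading coefficient and let $\alpha_1,\dots,\alpha_d$ be its roots. Let $\delta_1,\dots,\delta_d$ be positive numbers which agree on complex conjugate roots, and put
\[
\Delta:=\prod_{i<j}|\alpha_i-\alpha_j|,\qquad \Pi:=\delta_1\cdots\delta_d .
\]
Then the number of $R=b_dx^d+\dots+b_0\in\Z[x]$ such that
\begin{equation}\label{equ:body}
|b_d|\le2a\quad\text{and}\quad|R(\alpha_i)|\le\delta_i|P'(\alpha_i)|\quad(1\le i\le d)
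\end{equation}
is
\[
\ll1+a^{d+1}\Delta\Pi+a^d\Delta\Pi^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $K=\Q(\alpha)$ with $\alpha=\alpha_1$. We embed $K$ in $E$ by its $d$ complex embeddings, so that the pairing on $E$ restricts to the trace form. Let us define
\[
\Lambda:=\{R(\alpha)/P'(\alpha):R\in\Z[x],\ \deg R\le d\}\subset K .
\]
Since $P$ is primitive, two polynomials give the same element of $\Lambda$ exactly when they differ by an integer multiple of $P$. Hence \eqref{equ:body} has at most $5N(\Lambda,\delta)$ solutions.

Let us compute the covolume of $\Lambda$. Every real polynomial of degree at most $d$ can be written uniquely as
\[
R=c_0P+\sum_{i=1}^dc_i\frac{P}{x-\alpha_i},\qquad c_i=\frac{R(\alpha_i)}{P'(\alpha_i)} .
\]
The coefficient matrix of the polynomials $P/(x-\alpha_i)$ has determinant of absolute value $a^d\Delta$. Indeed, its product with the Vandermonde matrix is diagonal with entries $P'(\alpha_i)$. Therefore the map $R\mapsto(c_0,c_1,\dots,c_d)$ sends $\Z^{d+1}$ to a lattice in $\R\times E$ of covolume $\asymp(a^{d+1}\Delta)^{-1}$. This lattice meets $\R\times\{0\}$ in $\Z\times\{0\}$, and its projection to $E$ is $\Lambda$. So $\Lambda$ is a lattice of the same covolume, and \eqref{equ:duality} gives
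\begin{equation}\label{equ:ratio}
N(\Lambda,\delta)\asymp a^{d+1}\Delta\Pi\cdot N(\Lambda^*,\delta^{-1}).
\end{equation}
If $N(\Lambda,\delta)=1$ or $N(\Lambda^*,\delta^{-1})=1$, we are done. Let us assume that both numbers exceed $1$.

Write $P=a_dx^d+\dots+a_0$, and let $\cO$ be the lattice spanned by $1$ and the elements
\[
\zeta_k:=a_d\alpha^k+\dots+a_{d-k+1}\alpha=-(a_{d-k}+a_{d-k-1}\alpha^{-1}+\dots+a_0\alpha^{k-d}),\qquad1\le k\le d-1 .
\]
This is the order attached to $P$ by Birch and Merriman \cite{BM72}. By the first expression for $\zeta_k$, its covolume is $\asymp a^{d-1}\Delta$.

For $0\le j\le d$, the product $\zeta_k\alpha^j$ is an integer combination of $1,\alpha,\dots,\alpha^d$. To see this, use the first expression if $j+k\le d$ and the second one otherwise. Thus $\cO\Lambda\subset\Lambda$. This has two consequences.

First, the elements of $\cO$ are algebraic integers, so each nonzero one has a conjugate of absolute value at least $1$. Writing $\mathbf 1=(1,\dots,1)$, we get $N(\cO,\mathbf 1)\asymp1$ from \eqref{equ:minima}. Then by \eqref{equ:duality},
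\[
N(\cO^*,\mathbf 1)\asymp a^{d-1}\Delta .
\]

Second, if $x\in\Lambda$ and $y\in\Lambda^*$, then $(\zeta,xy)=(\zeta x,y)\in\Z$ for every $\zeta\in\cO$. That is, $xy\in\cO^*$.

Both $\Lambda$ and $\Lambda^*$ lie in the field $K$, so their nonzero elements have no zero coordinate. Lemma \ref{lm:product} now gives
\begin{equation}\label{equ:prod}
N(\Lambda,\delta)\,N(\Lambda^*,\delta^{-1})\ll a^{d-1}\Delta .
\end{equation}
From \eqref{equ:ratio} and \eqref{equ:prod} we conclude that $N(\Lambda,\delta)^2\ll a^{2d}\Delta^2\Pi$, as required.
\end{proof}

We will combine this with Lemma \ref{lm:cells}. For later use we allow a fixed factor.

Let $n=d+k$ with $d\ge2$ and $k\ge0$. Let $G$ be a normalized polynomial of degree $k$, with roots labelled $\alpha_{d+1},\dots,\alpha_n$. When $k=0$ we take $G=1$. For a cluster $e=(t,S)$ of a type $\cT$, let us put
\[
c_e:=\sharp(S\cap\{1,\dots,d\}),\qquad g_e:=m_e-c_e,\qquad
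\chi_e:=\begin{cases}1&\text{if }g_e=0,\\0&\text{if }g_e>0.\end{cases}
\]
Note that $c_e\ge2$ whenever $\chi_e=1$.

\begin{proposition}\label{prop:type}
Let $G$ and $\cT$ be as above, and let $z\ge0$ be an integer. Consider the primitive irreducible $P$ of degree $d$, with leading coefficient in $[2^z,2^{z+1})$, such that $PG$ is normalized and has type $\cT$ for some labelling $\alpha_1,\dots,\alpha_d$ of the roots of $P$. Their number is
\[
\ll2^{E_1}+2^{E_2}+2^{dz/2},
\]
where
\[
E_1:=(d+1)z+\sum_{e\in\cT}\Big(\chi_e-\frac{c_e(c_e+1)}2\Big),\qquad
E_2:=dz+\sum_{e\in\cT}\Big(\chi_e-\frac{c_e^2}2\Big).
\]
\end{proposition}

\begin{proof}
Let us choose one such labelling for each $P$. We will use Lemma \ref{lm:cells} with $I=\{d+1,\dots,n\}$. Let $C_0$ be a large constant, to be chosen in the second case below.

\medskip
\noindent\textit{Case 1: $\sum_ec_e^2\le2dz+C_0$.}
We apply Lemma \ref{lm:cells} with $u=\infty$ and obtain $\ll2^{\sum_e\chi_e}$ classes. Let $P$ and $R$ belong to one class, with leading coefficients $a,b$ and roots $\alpha_i,\beta_i$. By \eqref{equ:cell} and \eqref{equ:distance}, we have $|\alpha_j-\beta_j|\ll2^{-\tau_{jj}}\ll|\alpha_i-\alpha_j|$ for $i\ne j$. Therefore
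\[
\left|\frac{R(\alpha_i)}{P'(\alpha_i)}\right|=\frac ba\,|\alpha_i-\beta_i|\prod_{\substack{j\le d\\ j\ne i}}\frac{|\alpha_i-\beta_j|}{|\alpha_i-\alpha_j|}\ll2^{-\tau_{ii}} .
\]
So if we fix $P$, every $R$ in its class satisfies \eqref{equ:body} with $\delta_i$ equal to a constant multiple of $2^{-\tau_{ii}}$. For these radii,
\[
\Delta\asymp2^{-\sum_ec_e(c_e-1)/2},\qquad\Pi\asymp2^{-\sum_ec_e}.
\]
By Proposition \ref{prop:clifford}, the class contains
\[
\ll1+2^{(d+1)z-\sum_ec_e(c_e+1)/2}+2^{dz-\sum_ec_e^2/2}
\]
polynomials. In the present case the last term is $\gg1$, so the first term can be dropped. Multiplying by the number of classes, we get the bound $2^{E_1}+2^{E_2}$.

\medskip
\noindent\textit{Case 2: $\sum_ec_e^2>2dz+C_0$.}
Let $\Sigma(u)$ denote the sum of $c_e^2$ over the clusters of level at most $u$. Take the least $u$ with $\Sigma(u)>2dz+C_0$. Each level contributes at most $d^2$, so
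\[
4f(u)\le\Sigma(u)\le2dz+C_0+d^2 .
\]
Hence Lemma \ref{lm:cells} gives $\ll2^{dz/2}$ classes.

If $P$ and $R$ lie in one class, then $|\alpha_i-\beta_j|\ll2^{-\min\{\tau_{ij},u\}}$ for all $i,j\le d$, including $i=j$. Since $\sum_{i,j\le d}\min\{\tau_{ij},u\}=\Sigma(u)$, their resultant satisfies
\[
|\Res(P,R)|=a^db^d\prod_{i,j\le d}|\alpha_i-\beta_j|\ll2^{2dz-\Sigma(u)}<2^{-C_0}.
\]
The implied constant here does not depend on $C_0$. For large $C_0$ the resultant is an integer of absolute value less than $1$, so it vanishes. As $P$ and $R$ are primitive and irreducible with positive leading coefficients, we get $P=R$. Thus each class contains at most one polynomial.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

Throughout this section we write $X:=Q^{2n-2-2v}$. Then
\begin{equation}\label{equ:X}
Q^{2/n}X^{\frac{n+2}{2n}}=Q^{n+1-\frac{n+2}{n}v},\qquad QX^{1/2}=Q^{n-v}.
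\end{equation}

\subsection{The irreducible case}
In this subsection we prove \eqref{equ:irr}. By \S\ref{subsec-normal}, we may count normalized polynomials.

Let us first count the primitive ones with $|D|\le X$ and leading coefficient in $[2^z,2^{z+1})$, where $2^z\ll Q$. In this part of the argument $X$ may be any positive number. We use Proposition \ref{prop:type} with $k=0$, so that $c_e=m_e$ and $\chi_e=1$ for every cluster. By \eqref{equ:disc}, only the types with
\[
V(\cT)\ge V_0:=(n-1)z-\tfrac12\log X-O(1)
\]
can occur. For such a type,
\[
E_2=nz-V(\cT)-\sum_e\Big(\frac{m_e}2-1\Big)\le z+\tfrac12\log X+O(1).
\]
By Lemma \ref{lm:types}, the last two terms in Proposition \ref{prop:type} contribute in total
\begin{equation}\label{equ:secondary}
\ll\big(2^zX^{1/2}+2^{nz/2}\big)(\log Q)^{n-1}.
\end{equation}

To sum the first term without losing a logarithm, we use the identity
\[
\frac{m(m+1)}2-1=\frac{n+2}n\cdot\frac{m(m-1)}2+(m-1)\Big(1-\frac mn\Big).
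\]
The last summand vanishes for $m=n$, and it is at least $1/n$ for $2\le m<n$. Hence
\[
E_1\le(n+1)z-\frac{n+2}nV(\cT)-\frac1n\sum_{\sharp S<n}\ell(S).
\]
Let us fix the involution, the sets $S$ with $\sharp S<n$, and their lengths. Then $V(\cT)$ is an increasing linear function of the length of the full set $\{1,\dots,n\}$, which we take to be $0$ if this set does not occur. Summing over that length subject to $V(\cT)\ge V_0$ gives a geometric series. The sums over the other lengths converge. Therefore
\begin{equation}\label{equ:primary}
\sum_{\cT}2^{E_1}\ll2^{(n+1)z-\frac{n+2}nV_0}\ll2^{2z/n}X^{\frac{n+2}{2n}} .
\end{equation}
Adding \eqref{equ:secondary} and \eqref{equ:primary} over $z$, we find that the number of primitive polynomials is
\begin{equation}\label{equ:primitive}
\ll Q^{2/n}X^{\frac{n+2}{2n}}+\big(QX^{1/2}+Q^{n/2}\big)(\log Q)^{n-1}.
\end{equation}

A polynomial of content $w$ is $w$ times a primitive one with leading coefficient $\ll Q/w$ and $|D|\le X/w^{2n-2}$. Since $n\ge3$, the same argument bounds the number of these by $w^{-3/2}$ times \eqref{equ:primitive}. The sum over $w$ converges. In view of \eqref{equ:X}, this proves \eqref{equ:irr}.

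\subsection{The reducible case}
\begin{proposition}\label{prop:red}
Let $n\ge4$ and $0\le v\le\lfloor n/2\rfloor-1$. Then $\cD_n(Q,v)$ contains $\ll Q^{n-v}(\log Q)^{n+1}$ reducible polynomials.
\end{proposition}

We need an elementary inequality. Consider a finite family of pairs $(g,c)$ of nonnegative integers with $m:=g+c\ge2$, each pair carrying a nonnegative weight. Let $\langle\cdot\rangle$ denote the weighted sum over the family, and let $\langle\cdot\rangle_+$ denote the part of this sum with $g\ge1$. As before, $\chi=1$ if $g=0$ and $\chi=0$ otherwise.

\begin{lemma}\label{lm:inequality}
Let $n=d+k$ with $1\le k\le n/2-1$. Let $y,z\ge0$ and $h=y+z$. Suppose that
\[
\langle g(g-1)\rangle\le2(k-1)y,\qquad\langle gc\rangle\le W:=dy+kz,\qquad V:=\tfrac12\langle m(m-1)\rangle\le\tfrac{n-1}2h .
\]
Put
\[
E_1':=(d+1)z+\langle\chi-c(c+1)/2\rangle,\qquad E_2':=dz+\langle\chi-c^2/2\rangle .
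\]
Then
\[
(k+1)y+\max\{E_1',E_2',dz/2\}\le nh-V .
\]
\end{lemma}

\begin{proof}
The third term is immediate, since $(k+1)y+dz/2\le nh/2\le nh-V$.

Let $B:=\langle g(g-1)\rangle$. For $1\le g\le m$ we have $(g-1)^2m^2\le g(g-1)\,m(m-1)$. So by the Cauchy--Schwarz inequality,
\begin{equation}\label{equ:cs}
\langle(g-1)m\rangle_+\le\sqrt{2BV}\le\sqrt{Bnh}.
\end{equation}

Let us estimate $E_1'$. A pair with $g=0$ contributes $1-c<0$ to $E_1'+V$. A pair with $g\ge1$ contributes $(g-1)m-g(g-1)/2$. Hence
\[
E_1'+V\le(d+1)z+\sqrt{Bnh}-B/2 .
\]
The right side increases with $B$ for $B\le nh$, and $B\le2(k-1)y\le nh$. Also $\sqrt{2(k-1)ynh}\le(k-1)h+ny/2$. It follows that
\[
E_1'+V\le(d+1)z+(k-1)h+\frac{ny}2-(k-1)y=nz+\frac{ny}2 .
\]
Since $k+1\le n/2$, this is the required bound.

Let us now estimate $E_2'$. If $y\ge z$, we use $E_2'\le dz$ and $k+1\le d$ to get
\[
(k+1)y+E_2'\le\frac{k+1+d}2\,h=\frac{n+1}2h\le nh-V .
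\]
So let $y\le z$. A pair with $g=0$ contributes $1-c/2\le0$ to $E_2'+V$. Hence
\[
E_2'+V\le dz+J,\qquad J:=\Big\langle\frac{g(g-1)}2+gc-\frac c2\Big\rangle_+ .
\]
As $nh=ky+dz+W$, it remains to show that $J\le W-y$.

\medskip
\noindent\textit{Case 1: $k\le n/4$.}
We have $2J=\langle(g-1)m\rangle_++\langle gc\rangle$. By \eqref{equ:cs},
\[
\langle(g-1)m\rangle_+\le\sqrt{2(k-1)ynh}\le kh+\Big(\frac n2-\frac n{2k}\Big)y\le kh+(n-2k-2)y=W-2y .
\]
Thus $2J\le2W-2y$.

\medskip
\noindent\textit{Case 2: $k>n/4$.}
For integers $g$ and $c$,
\[
m(m-1)-(4gc-2c)=(g-c)(g-c-1)\ge0 .
\]
Therefore $J\le B/2+V/2\le(k-1)y+nh/4$. Using $z\ge y$, we get
\[
W-y-J\ge\Big(\frac{3n}4-2k\Big)y+\Big(k-\frac n4\Big)z\ge\Big(\frac n2-k\Big)y\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
We count the reducible normalized $F$ of degree $n$ with leading coefficient $\ll Q$ and $|D(F)|\le X$.

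Suppose first that every irreducible factor of $F$ has degree at most $\lceil n/2\rceil$. Then $F$ is a product of normalized polynomials of such degrees, and the product of their leading coefficients is $\ll Q$. Let us place each leading coefficient in a dyadic interval and apply \eqref{equ:trivial}. This gives $\ll Q^{\lceil n/2\rceil+1}(\log Q)^n$ polynomials, which is acceptable because $\lceil n/2\rceil+1\le n-v$.

Otherwise $F=PG$, where $P$ and $G$ are normalized, $P$ is primitive and irreducible of degree $d\ge n/2+1$, and $G$ has degree $k=n-d\ge1$. Let $a$ and $b$ be the leading coefficients of $P$ and $G$. We put
\[
z:=\lfloor\log a\rfloor,\qquad y:=\lceil\log b\rceil+C_1,\qquad h:=y+z,
\]
where $C_1$ is a large constant. Then $h\le\log Q+O(1)$. Let $\cT$ be the type of $F$, with the roots of $P$ listed first. There are $\ll(\log Q)^{n+1}$ choices for $(k,y,z,\cT)$. For each choice, \eqref{equ:trivial} and Proposition \ref{prop:type} show that the number of $F$ is
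\begin{equation}\label{equ:red}
\ll2^{(k+1)y+\max\{E_1,E_2,dz/2\}} .
\end{equation}

The resultant of $P$ and $G$ is a nonzero integer, and so is $D(G)$ if $k\ge2$. By \eqref{equ:distance}, this gives
\[
a^kb^d\,2^{-\sum_eg_ec_e}\gg1,\qquad b^{2k-2}\,2^{-\sum_eg_e(g_e-1)}\gg1 .
\]
Hence, if $C_1$ is large enough,
\[
\sum_eg_ec_e\le dy+kz,\qquad\sum_eg_e(g_e-1)\le2(k-1)y .
\]
For $k=1$ the second inequality holds because its left side is zero.

Let us give every pair $(g_e,c_e)$ the same weight $\theta\in[0,1]$, chosen so that
\[
V:=\theta V(\cT)=\min\{V(\cT),vh\}.
\]
Then the hypotheses of Lemma \ref{lm:inequality} hold. Every summand in the definitions of $E_1$ and $E_2$ is at most $0$, so $E_1\le E_1'$ and $E_2\le E_2'$. Therefore \eqref{equ:red} is $\ll2^{nh-V}$.

If $V=vh$, then $2^{nh-V}\ll Q^{n-v}$. If $V=V(\cT)$, then by \eqref{equ:disc} and \eqref{equ:X},
\[
2^{nh-V}\asymp2^h|D(F)|^{1/2}\ll QX^{1/2}=Q^{n-v}.
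\]
Summing over $(k,y,z,\cT)$ proves the proposition.
\end{proof}

\subsection{The lower bound}
We need the bound of Theorem \ref{thm:bbg} for irreducible polynomials and with $\gamma=1$. Let us include a short proof.

\begin{proposition}\label{prop:lower}
Let $n\ge3$ and $0\le v\le n/2$. Then $\sharp\cD_n^{\mathrm{irr}}(Q,v)\gg Q^{n+1-\frac{n+2}nv}$ for all sufficiently large $Q$.
\end{proposition}

\begin{proof}
We identify polynomials with binary forms of degree $n$. The group $\SL(2,\Z)$ acts on these forms and preserves discriminants and irreducibility.

Let $F_0(x)=(x-1)\cdots(x-n)$. Choose a small box $U\subset\R^{n+1}$ around $F_0$ such that every polynomial in $U$ has a root within $1/4$ of each of $1,\dots,n$. Put $Y:=\kappa X^{1/(2n-2)}$, where $\kappa>0$ is a small constant. Then $Y\le\kappa Q$, and $Y\to\infty$ as $Q\to\infty$.

Let $\mathcal F$ be the set of integer polynomials in the dilated box $YU$ which satisfy Eisenstein's criterion at $2$. Then $\sharp\mathcal F\gg Y^{n+1}$. If $\kappa$ is small enough, every $F\in\mathcal F$ has $1\le|D(F)|\le X$.

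There is a constant $C_2$, independent of $\kappa$, such that $H(F\circ\gamma)\le C_2YT^n$ whenever $F\in\mathcal F$ and the entries of $\gamma\in\SL(2,\Z)$ are at most $T$ in absolute value. Let us take $T:=(Q/(C_2Y))^{1/n}$, which is at least $1$ for small $\kappa$. There are $\gg T^2$ such matrices $\gamma$, and all the forms $F\circ\gamma$ belong to $\cD_n^{\mathrm{irr}}(Q,v)$.

Suppose that $F\circ\gamma=F'\circ\gamma'$. Then $\gamma\gamma'^{-1}$ maps the roots of $F'$ to the roots of $F$. Both sets of roots are bounded and $\frac12$-separated, and they have at least three elements. So $\gamma\gamma'^{-1}$ lies in a fixed compact set, and hence in a fixed finite set. Thus each form arises $O(1)$ times, and
\[
\sharp\cD_n^{\mathrm{irr}}(Q,v)\gg Y^{n+1}(Q/Y)^{2/n}\gg Q^{2/n}X^{\frac{n+2}{2n}} .
\]
By \eqref{equ:X}, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:irr}]
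We have already proved \eqref{equ:irr}. If $v<n/2$, then
\[
\frac n2<n-v<n+1-\frac{n+2}nv ,
\]
so the first term of \eqref{equ:irr} dominates for large $Q$. Together with Proposition \ref{prop:lower}, this proves Theorem \ref{thm:irr}. If $v\le\lfloor n/2\rfloor-1$, the same inequality and Proposition \ref{prop:red} show that the reducible polynomials are negligible. This gives Theorem \ref{thm:main}.
\end{proof}

\end{document}
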